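# Bootstrap percolation on hyperbolic random graphs: the limit law and the extent of robustness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candellero and Fountoulakis showed that bootstrap percolation on the hyperbolic random graph, with edges retained with a fixed probability $\rho$, has critical seed density of order $N^{-1/(2\alpha)}$. We determine the limit law of the final infected fraction. It has at most two atoms, and we compute their probabilities throughout the critical window. We then let $\rho\to0$. Outbreaks survive precisely down to $\rho\asymp N^{-(1-\alpha)}$. Throughout this range we find the order of the critical seed density, which changes form at $\rho=N^{-2(1-\alpha)/(r+1)}$, and the size of the outbreak with its exact constant.

## 1. Introduction

### 1.1 The model and previous results

Fix $\alpha\in(1/2,1)$, $\nu>0$ and an integer $r\ge2$, and put $R=2\log(N/\nu)$. The hyperbolic random graph $G$ of Krioukov et al. [7] has $N$ independent vertices in the hyperbolic plane. Each has a uniform angle and radial density $\alpha\sinh(\alpha s)/(\cosh\alpha R-1)$ on $[0,R]$. Vertices at distance at most $R$ are adjacent. The graph $G_\rho$ retains each edge independently with probability $\rho$.

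Each vertex is independently a *seed* with probability $p=p(N)>0$. Seeds are infected, and a vertex with at least $r$ infected neighbours in $G_\rho$ becomes infected. Let $A_0$ be the set of seeds, $A_f$ the final infected set, and
$$Y=|A_f\setminus A_0|.$$
"Whp" means with probability tending to 1 as $N\to\infty$.

For fixed $\rho$, Candellero and Fountoulakis [2] proved the following.

- If $p\ll N^{-1/(2\alpha)}$, then $Y=0$ whp.
- If $p\gg N^{-1/(2\alpha)}$, then $|A_f|=\Omega(N)$ whp.
- If $pN^{1/(2\alpha)}\to\gamma\in(0,\infty)$, then $|A_f|=\Omega(N)$ with probability bounded away from 0.

Koch and Lengler [6] proved an analogue for geometric inhomogeneous random graphs with localised seeds. They also found the speed of the process, and showed that in the critical window it stops immediately with probability bounded away from 0. These works do not give the limiting infected fraction or the limiting outbreak probability, and they do not allow $\rho\to0$.

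Laws of large numbers are known for the largest component of $G$ (Fountoulakis and Müller [4]) and for bootstrap percolation on the non-geometric Chung–Lu model (Amini, Fountoulakis and Panagiotou [1]). Thresholds for general Chung–Lu weights are in [3]. To my knowledge, the results below are new.

### 1.2 New results

Put
$$\tau=2\alpha\in(1,2),\qquad \beta=\frac{2\nu}{\pi},\qquad \xi=\frac{\beta\tau}{\tau-1},\qquad \mu(dw)=\tau w^{-\tau-1}dw\ \text{ on }(0,\infty).$$

**The infected fraction.** The vertices of $G^\infty$ are the points of a Poisson process of intensity $dx\,\mu(dw)$ on $\mathbb R\times[1,\infty)$, together with a root $(0,w_o)$, where $w_o$ has law $\mu|_{[1,\infty)}$. Join $(x,w)$ and $(x',w')$ if $|x-x'|\le\beta ww'/2$. This locally finite graph is the limit model of [4] in different coordinates.

Retain its edges with probability $\rho$. Make each vertex a seed with probability $p_0$, and in addition make every vertex with $w\ge K$ a seed. Let $\theta_K$ be the probability that the root is eventually infected, and define the decreasing limit
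$$\theta(p_0,\rho)=\lim_{K\to\infty}\theta_K.$$

**The critical window.** For $\gamma\in[0,\infty)$ and $0\le j\le r-2$, put
$$\lambda_j=(\rho\xi\gamma)^\tau\sum_{i=0}^j\binom ji\rho^i(1-\rho)^{j-i}\,\frac{\Gamma(r-i-\tau)}{\Gamma(r-i)}.$$
With $\Pi$ a rate-one Poisson counting process, let
$$J=\min\{0\le j\le r-2:\ \Pi(\lambda_j)\le j\},\qquad \min\emptyset=\infty.$$
For $\gamma=\infty$ put $J=\infty$.

**Theorem 1.** *Fix $\rho\in(0,1]$. Suppose $p\to p_0\in[0,1)$ and $pN^{1/\tau}\to\gamma\in[0,\infty]$. Then $0<\theta(p_0,\rho)<1$, and in distribution on $[0,\infty]^2$,*
$$\big(Y,\ |A_f|/N\big)\longrightarrow\big(J,\ \theta(p_0,\rho)\mathbf 1_{\{J=\infty\}}\big).$$

So whp either at most $r-2$ new vertices are infected, or the infected fraction is $\theta+o(1)$. This fraction is the same in the critical window as for all $N^{-1/\tau}\ll p\ll1$. For $r=2$ the limiting outbreak probability is
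$$1-\exp\big(-\Gamma(2-2\alpha)(\rho\xi\gamma)^{2\alpha}\big).$$
For $r=3$ it is $1-e^{-\lambda_0}-\lambda_0e^{-\lambda_1}$.

**Vanishing retention probability.** For $\rho=\rho(N)$, put
$$d=\rho N^{1-\alpha},\qquad k=N(\rho p)^\tau,\qquad k_c=\max\{1,\ \rho^{-1}d^{-2/(r-1)}\},$$
$$M=N\rho^{\alpha/(1-\alpha)}=\rho^{-1}d^{1/(1-\alpha)}.$$
The parameter $k$ is the scale of the number of vertices that the seeds infect directly. Define also
$$z_*=\Big(\frac{\xi\,\Gamma(r+1-\tau)}{\Gamma(r)}\Big)^{1/(2-\tau)},\qquad \kappa=\frac{\Gamma(r-\tau)}{\Gamma(r)}\,z_*^\tau.$$

**Theorem 2.** *Let $\rho\to0$.*

*(a) If $d\to\infty$ and $k\ll k_c$, then $\rho Y\to0$ in probability. In particular $Y/M\to0$.*

*(b) If $d\to\infty$ and $k_c\ll k\ll M$, then $Y/M\to\kappa$ in probability.*

*(c) If $d=O(1)$ or $M=O(k)$, then $Y/k$ is bounded in probability.*

Thus for all $\rho\gg N^{-(1-\alpha)}$ the critical seed density has order $p_c=\rho^{-1}(k_c/N)^{1/\tau}$. For $\rho=N^{-a}$ with $0\le a<1-\alpha$, this reads
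$$\frac{\log p_c}{\log N}=a-\frac1{2\alpha}+\frac{\big((r+1)a-2(1-\alpha)\big)_+}{2\alpha(r-1)}.$$
We do not determine the limit law in the window $k\asymp k_c$ when $\rho\to0$.

**Corollary 3.** *As $\rho\downarrow0$, we have $\theta(0,\rho)\sim\kappa\rho^{\alpha/(1-\alpha)}$.*

The main difficulty is that $G$ has many short cycles. In Theorem 1 we localise the process between rare "walls". In Theorem 2(a) we reduce the history of an infection to two disjoint paths, which we count using an operator norm.

## 2. Preliminaries

Positive constants $c,C$ may change from line to line. They depend only on $\alpha,\nu,r$, and in Section 4 also on $\rho$. We always take $N$ large.

### 2.1 Coordinates

Give the point with polar coordinates $(s,\vartheta)$ the *position* $x=N\vartheta/(2\pi)\in\mathbb R/N\mathbb Z$ and the *weight* $w=e^{(R-s)/2}$. Fix $b\in(1/\tau,1)$. The weight has density $(1+o(1))\tau w^{-\tau-1}$ uniformly on $[1,N^b]$. It exceeds $N^b$ with probability $O(N^{-b\tau})=o(1/N)$.

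By the hyperbolic law of cosines, points at angular distance $\vartheta\in[0,\pi]$ are adjacent exactly when
$$\sin^2\frac\vartheta2\le\frac{\cosh R-\cosh(s-s')}{2\sinh s\,\sinh s'}.$$
For weights at most $N^b$ we have $s,s'\to\infty$, so the right side is uniformly $(1+o(1))(\nu ww'/N)^2$. Adjacency therefore means $|x-x'|\le Nq(w,w')/2$, where
$$q(w,w')=\tfrac2\pi\arcsin\min\{1,(1+o(1))\nu ww'/N\}.$$
In particular, for a constant $c_0>0$,
$$\min\{1,c_0ww'/N\}\le q(w,w')\le\min\{1,Cww'/N\},\tag{1}$$
$$Nq(w,w')=(\beta+o(1))ww'\quad\text{when }ww'=o(N).\tag{2}$$

Both $|A_f|$ and $Y$ are nondecreasing when vertices are added. Whp the vertex set can be sandwiched between Poisson samples of mean sizes $N\pm N^{2/3}$, with no weight above $N^b$. It therefore suffices to prove the theorems for a Poisson process of intensity $dx\,\mu_N(dw)$, where $\mu_N$ is supported on $[1,N^b]$ and $d\mu_N/d\mu\to1$ uniformly there. We use this model from now on.

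Expected counts are computed by the Mecke formula, that is, by adding vertices to the process. Given the weights, a specified tree is present in $G$ with probability equal to the product of $q$ over its edges. By (1), (2) and dominated convergence, an added vertex of weight $w\le N^b$ has Poisson degree in $G$ with mean $(\xi+o(1))w$.

We also use the following identity, for $m\in\{0,1\}$ and integers $i\ge2$:
$$\int_0^\infty y^m\,\mathbb P(\mathrm{Po}(zy)\ge i)\,\mu(dy)=\frac{\tau}{\tau-m}\,\frac{\Gamma(i+m-\tau)}{\Gamma(i)}\,z^{\tau-m}.\tag{3}$$
To prove it, write the probability as $\mathbb P(S\le zy)$ with $S\sim\mathrm{Gamma}(i,1)$, and integrate in $y$ first.

### 2.2 Exploration and thresholds

The following exploration is standard; see Scalia-Tomba [8] and Janson, Łuczak, Turova and Vallier [5]. Condition on $G$ and $A_0$, and process the infected vertices one at a time. To process $u$, *test* whether each edge of $G$ from $u$ to a currently uninfected vertex is retained. A vertex becomes infected when it receives its $r$-th successful test. The $r$ vertices that made these tests are its *parents*.

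No edge is tested twice, so each test succeeds with probability $\rho$, independently of the past. This gives the following principle.

> **Coin principle.** Suppose tests are sorted into classes, and the class of each test is known before it is made. Then the outcomes in each class may be read from a separate, independent sequence of Bernoulli($\rho$) variables.

Sorting tests by their target shows that $A_f$ has the same law as in the following *threshold model*. The vertices of $G$ carry independent thresholds $T_v\ge r$ with
$$\mathbb P(T_v\le n)=\mathbb P(\mathrm{Bin}(n,\rho)\ge r),$$
and a non-seed $v$ becomes infected once it has $T_v$ infected neighbours **in $G$**. The same holds on $G^\infty$, by exhaustion with finite subgraphs. Splitting the trials into $r$ groups gives
$$\mathbb P(T_v\le h)\ge c\min\{1,\rho h\}^r\qquad(h\ge r).\tag{4}$$

Put $T_0=2r/\rho$ and call $v$ *easy* if $T_v\le T_0$. By Markov's inequality this has probability at least $1/2$. Sections 3, 4 and 6.1 use the threshold model.

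## 3. Starting and spreading an outbreak

In this section $\rho=\rho(N)\in(0,1]$ is arbitrary. The descent through weight layers is a variant of the one in [2].

For a large constant $A$, put $a_j=2^{-j}A\sqrt N$, and consider the levels $j\ge0$ with $a_j\ge1$. At level $j$, divide the circle into $4^j$ equal arcs, nested between levels. Their length is $a_j^2/A^2$. By (1), we can choose $A$ so that any two vertices of weight at least $a_j/2$ positioned in the same level-$j$ arc are adjacent.

A *level-$j$ box* is the product of a level-$j$ arc and $[a_j,2a_j)$. Its number of easy vertices is Poisson with mean at least $2m_j$, where $m_j=c_1a_j^{2-\tau}$ for a suitable constant $c_1$. Call the box *full* if it has at least $m_j$ easy vertices. Call it *anchored* if, for every $i\le j$, the level-$i$ box whose arc contains its arc is full. If $m_j\ge1$, Chernoff's bound gives
$$\mathbb P(\text{a given level-}j\text{ box is not anchored})\le\sum_{i\le j}e^{-m_i/4}\le Ce^{-m_j/4}.\tag{5}$$

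Let $\mathcal O$ be the event that all easy vertices in the level-0 box are eventually infected.

**Lemma 4.** *On $\mathcal O$, all easy vertices of every anchored level-$j$ box with $m_j\ge T_0$ are infected.*

*Proof.* Use induction on $j$. For $j\ge1$, the corresponding level-$(j-1)$ box has at least $m_{j-1}\ge T_0$ infected vertices. They are adjacent to every vertex of the given box. ∎

**Lemma 5.** *If $d\to\infty$ and $k\gg k_c$, then $\mathcal O$ holds whp.*

*Proof.* Write $h(W)=NW^{-\tau}$. Since $k_c\le1/\rho\ll N^{1-\alpha}\asymp h(a_0)$, we can choose $W_0=2^ia_0$, with $i$ a positive integer, such that
$$k_c\ll h(W_0)\ll\min\{k,N^{1-\alpha}\}.$$
Let $W$ range over $W_0,W_0/2,\dots,a_0$, and let $U(W)$ be the set of easy vertices with weight in $[W,2W)$. For a suitable constant $c_2$, whp $|U(W)|\ge2c_2h(W)$ for all these $W$, because $\sum_We^{-ch(W)}=o(1)$.

A vertex of $U(W_0)$ has a Poisson number of seed neighbours, with mean of order
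$$pW_0=\rho^{-1}(k/h(W_0))^{1/\tau}\gg T_0.$$
So it is infected with probability $1-o(1)$. By Markov's inequality, whp at least $c_2h(W_0)$ vertices of $U(W_0)$ are infected.

Let $V(W)$ be the set of vertices with weight at least $2N/(c_0W)$ and threshold at most $c_2h(W)$. By (1), they are adjacent to all other vertices of weight at least $W/2$. Writing $h=h(W)$, (4) shows that $|V(W)|$ is Poisson with mean at least
$$c\,\frac{N^{2-\tau}}h\min\{1,\rho h\}^r=\frac c\rho\min\Big\{d^2(\rho h)^{r-1},\ \frac{d^2}{\rho h}\Big\}.$$
The first term in the last minimum is at least $(h/k_c)^{r-1}$, and the second is at least $cd$. As $W$ varies, each term runs through a geometric progression whose smallest member tends to infinity. By Chernoff's bound and a union bound, whp $|V(W)|\ge T_0$ for all $W$.

Suppose these events hold. If at least $c_2h(W)$ vertices of $U(W)$ are infected, then all of $V(W)$ is infected, and hence so is all of $U(W/2)$. By induction, all of $U(a_0)$ is infected. ∎

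## 4. Proof of Theorem 1

Here $\rho$ is fixed, $p\to p_0$ and $\theta=\theta(p_0,\rho)$.

### 4.1 The size of an outbreak

For a vertex $v$ of weight $w\ge2$, let $j$ be the least level with $a_j\le w$. Call $v$ *safe* if $m_j\ge\max\{T_0,T_v\}$ and the level-$j$ box whose arc contains $x_v$ is anchored. By Lemma 4, safe vertices are infected on $\mathcal O$.

The threshold $T_v$ has an exponential tail, and $a_j\ge c\sqrt w$. By (5), an added vertex of weight $w$ therefore satisfies
$$\mathbb P(v\text{ is not safe})\le C\exp(-cw^{1-\alpha}).\tag{6}$$

**Proposition 6.** *For every $\delta>0$, we have $\mathbb P\big(\mathcal O,\ \big||A_f|/N-\theta\big|>\delta\big)\to0$.*

*Proof.* Fix a large $K$. Call a vertex *heavy* if its weight is at least $K$, and *light* otherwise. Put $\ell=\exp(\log^3K)$ and $I_v=[x_v-\ell,x_v+\ell]$.

Say that $v$ is *locally infected* if it is infected after we delete the light vertices outside $I_v$ and make all heavy vertices seeds. Let $X_K$ count the locally infected vertices. Let $\theta_K'$ be the probability that the root of $G^\infty$ is locally infected.

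*Step 1: $X_K/N\to\theta'_K$ in probability.* In the definition for light $v$, ignore all vertices of weight above $K'$. This changes the outcome only if a light vertex in $I_v$ has such a neighbour. That event has probability $O(\ell K(K')^{1-\tau})$, uniformly in $N$ and also in $G^\infty$.

The truncated event depends on a bounded region of positions and weights. By (2), its probability converges to its value in $G^\infty$. The contributions of the $N$ unit arcs to the truncated count have bounded second moments and a bounded range of dependence. So this count has variance $O(N)$. Letting $N\to\infty$ and then $K'\to\infty$ proves the claim.

*Step 2: walls.* A *wall* is an interval of length $\beta K^2$ in which every light vertex $u$ has at least $T_u$ heavy neighbours. By (2), no edge between light vertices jumps over a wall.

Choose $n=\lceil C\log K\rceil$ with $\mathbb P(T_u>n)\le K^{-3}$. By (2), an interval of length $\beta K^2$ is a wall if it contains

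- at least $n$ vertices with weight in $[4K^2,8K^2]$, and
- no light vertex with threshold above $n$.

The first count is Poisson with mean of order $K^{2-2\tau}$. The second condition is independent of it and has probability $1-O(1/K)$. So both conditions hold with probability at least $\exp(-C\log^2K)$, independently for disjoint intervals.

By the choice of $\ell$, the interval $I_v$ contains a wall on each side of $x_v$ with probability tending to 1 as $K\to\infty$. This holds uniformly for large $N$, and in $G^\infty$.

Suppose these walls exist, and make all heavy vertices seeds. The light vertices in the walls are then infected at once, whether or not we delete the light vertices outside $I_v$. A light vertex between the walls has all its light neighbours in or between the walls. By induction on time, the deletion does not affect whether $v$ is infected.

It follows that $|\theta_K'-\theta_K|\to0$ as $K\to\infty$, so $\theta_K'\to\theta$. It also follows that, when the walls exist, $v\in A_f$ implies that $v$ is locally infected.

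*Step 3: the converse.* On $\mathcal O$, a locally infected light vertex $v$ belongs to $A_f$, unless a light vertex in $I_v$ has a heavy neighbour that is not safe. Adding vertices cannot destroy safety. By (6), the exceptional event therefore has probability at most
$$C\ell K\int_K^\infty w\exp(-cw^{1-\alpha})\,\mu(dw),$$
which tends to 0 as $K\to\infty$. The expected number of heavy vertices is $O(NK^{-\tau})$. Together with Step 2, this gives
$$\lim_{K\to\infty}\limsup_{N\to\infty}\frac1N\,\mathbb E\Big[\mathbf 1_{\mathcal O}\,\big||A_f|-X_K\big|\Big]=0.$$
Step 1 and $\theta'_K\to\theta$ finish the proof. ∎

If $\gamma=\infty$, then $k\to\infty$ and eventually $k_c=1$. Lemma 5 and Proposition 6 give $|A_f|/N\to\theta$. Also $Y\to\infty$, because the number of easy non-seeds in the level-0 box tends to infinity in probability.

For any $p_0\in[0,1)$, apply this to some sequence $p\to p_0$ with $\gamma=\infty$. By (6), the expected number of safe vertices is at least $cN$. Since the number of vertices divided by $N$ is uniformly integrable, $\theta\ge c>0$. Finally, $\theta<1$ because the root is, with positive probability, an isolated non-seed of weight below 2.

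### 4.2 The critical window

Let $\gamma<\infty$. A *hub* is a vertex of weight at least $H=N^{1/\tau}/\log N$. The expected number of hubs is $O(\log^\tau N)$, so whp no hub is a seed. By (1), the hubs form a clique and are adjacent to every vertex of the level-0 box.

Let $D_v$ be the number of seed neighbours of $v$ in $G$. The expected number of non-hubs with $D_v\ge2$ is at most
$$CN\int_1^H(pw)^2\mu(dw)\le CNp^2H^{2-\tau}=o(1).\tag{7}$$
For $0\le j\le r-1$, let $\mathcal Z_j$ be the set of hubs with $T_v\le D_v+j$, and put $Z_j=|\mathcal Z_j|$.

**Claim.** *The vector $(Z_j)_{j\le r-2}$ converges in law to $(\Pi(\lambda_j))_{j\le r-2}$. If $\gamma>0$, then $Z_{r-1}\to\infty$ in probability.*

*Proof.* Put $\varepsilon=(1-b)/2$. The expected number of edges between hubs and seeds of weight above $N^\varepsilon$ is
$$O\big(NH^{1-\tau}pN^{-\varepsilon(\tau-1)}\big)=o(1),$$
so we may ignore those seeds. The remaining seed neighbours of a hub lie in an arc of length $O(N^{b+\varepsilon})$ around it. Since $b+\varepsilon<1$, these arcs are whp disjoint for different hubs.

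The variables $D_v$ can therefore be coupled whp with conditionally independent Poisson variables of means $(\xi+o(1))pw_v$. With these independent marks, $(Z_j)$ has independent Poisson increments. After the substitution $w=N^{1/\tau}y$, its means are
$$(1+o(1))\int_{1/\log N}^{N^{b-1/\tau}}\mathbb P\Big(\mathrm{Po}\big((\rho\xi\gamma+o(1))y\big)+\mathrm{Bin}(j,\rho)\ge r\Big)\,\mu(dy).$$
For $j\le r-2$ the integrand is at most $C\min\{1,y^2\}$, so the mean tends to $\lambda_j$ by (3). For $j=r-1$ and $\gamma>0$ the integrand is bounded below by a positive multiple of $\min\{1,y\}$. The mean then diverges because $\tau>1$. ∎

Let $J_N=\min\{0\le j\le r-2:Z_j\le j\}$, which converges in law to $J$. Assume, as holds whp, that no hub is a seed and that $D_v\le1$ for all non-hubs.

For every $j\le\min\{J_N,r-1\}$, all of $\mathcal Z_j$ is infected. This is clear for $j=0$. For the inductive step, $Z_{j-1}\ge j$, so each hub outside $\mathcal Z_{j-1}$ has at least $j$ infected hub neighbours.

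Suppose $J_N=j<\infty$. Minimality and monotonicity give $Z_j=j$. The set $A_0\cup\mathcal Z_j$ infects nothing further. Indeed, any other hub has $D_v+j<T_v$, and a non-hub has at most $1+j\le r-1$ neighbours in this set. Hence $Y=J_N$, and whp $|A_f|=o(N)$.

Suppose $J_N=\infty$. If $\gamma=0$, this has probability $o(1)$. If $\gamma>0$, all of $\mathcal Z_{r-1}$ is infected, and whp $Z_{r-1}\ge T_0$. Then $\mathcal O$ holds and Proposition 6 applies. This proves Theorem 1. ∎

## 5. Upper bounds: Theorem 2(a) and (c)

In this section we work with $G_\rho$ and the exploration of Section 2.2. Put
$$W=\frac1{\rho p},\qquad w_*=\rho^{-1/(2-\tau)},\qquad\text{so that}\qquad k=NW^{-\tau},\quad M=Nw_*^{-\tau}.$$

### 5.1 Two tokens

Call the vertices infected at the start of an exploration its *sources*. Order the infected vertices by time of infection, with the sources first.

Given an infected non-source $v$, place two tokens on distinct parents of $v$. While the later token is on a non-source $u$, move it to a parent of $u$ not occupied by the other token. This is possible because $r\ge2$.

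At every stage, $v$ and all vacated vertices are later than both tokens. So, whichever choices are made, **the tokens trace two vertex-disjoint paths that avoid $v$ and end at sources.**

For a first application, let $w_0=\min\{\eta w_*,W\}$, where $\eta>0$ is a small constant. Call a vertex *terminal* if it is a seed or has weight at least $w_0$. An *escape path* from $v$ is a path of positive length in $G_\rho$ from $v$ to a terminal vertex, with no terminal interior vertex.

**Lemma 7.** *The expected number of escape paths from an added vertex of weight $w$ is at most $Cw/w_0$. This vertex belongs to $A_f\setminus A_0$ with probability at most $C\min\{1,w/w_0\}^2$. Consequently $\mathbb EY\le C(k+M)$.*

*Proof.* By (1),
$$\rho Nq(w,w')\,\mu_N(dw')\le C\rho ww'\,\mu(dw').\tag{8}$$
In the expected path count, each interior vertex thus contributes a factor at most
$$C\rho\int_0^{w_0}u^2\mu(du)\le C\eta^{2-\tau},$$
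and we fix $\eta$ to make this at most $1/2$. The two ends together contribute at most $C\rho w(p+w_0^{1-\tau})\le Cw/w_0$. Summing over lengths proves the first assertion.

Cutting the token paths at their first terminal vertices gives two escape paths that share only $v$. The expected number of such pairs is at most $(Cw/w_0)^2$. This proves the second assertion. Integrating it gives $\mathbb EY\le CNw_0^{-\tau}\le C(k+M)$. ∎

### 5.2 The subcritical estimate

**Proposition 8.** *There are constants $c\in(0,1)$ and $C$ with the following property. If an integer $n\ge1$ satisfies $(\rho n)^{r-1}(1+d)^2\le c$, then*
$$\mathbb P(\rho Y\ge t)\le\frac{Ck}{tn}\qquad(0<t\le1).$$

*Proof. Step 1: a coloured exploration.* Take as sources all vertices of weight at least $W$, coloured *red*, and all remaining seeds, coloured *blue*. Colour a newly infected vertex red if it has at least two blue parents, and blue otherwise. Stop if the exploration is about to process its $(n+1)$-st red vertex.

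In this stopped exploration, let $X_R$ count the red vertices and $X_B$ the blue non-sources. If $X_R\le n$, the exploration ran to completion, so
$$X_R\le n\quad\Longrightarrow\quad Y\le X_R+X_B.\tag{9}$$

*Step 2: certificates.* Let $v$ be an infected non-source. If $v$ is red, start the tokens on two blue parents. If $v$ is blue, start them so that its other $r-2$ parents are red.

When moving a token from $u$, with the other token at $u'$, use these rules.

- If $u$ is red, move to a blue parent other than $u'$.
- If $u$ is blue, move to its blue parent if it has one other than $u'$. Otherwise move to any parent other than $u'$.

In the second case, each of the $r-1$ unchosen parents of $u$ is red or equals $u'$.

A *certificate* records $v$, the two paths, the colours of their vertices and of $v$, and the order of the moves. It determines the vertex $u'$ belonging to each move.

Condition on $G$ and the seeds, and fix a possible certificate. Sort the tests into the following disjoint classes, and put all other tests in one further class.

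- Each edge of the certificate, including the two edges at $v$, directed from parent to child, forms its own class.
- For each blue non-source $u$ on the two paths, one class consists of the remaining tests of $u$ made by red vertices or by $u'$.
- If $v$ is blue, one class consists of the remaining tests of $v$ made by red vertices.

A vertex is coloured before it is processed, so the coin principle applies. For the certificate to occur, each class of the first kind needs a success in its single test. A class of the second kind has at most $n+1$ tests and needs $r-1$ successes. This has probability at most
$$\sigma:=(2\rho n)^{r-1}.$$
The class of the third kind has at most $n$ tests and needs $r-2$ successes.

Suppose the two paths have $i$ red and $j$ blue non-sources in total. There are at most $2^{i+j}$ orders of moves. Summed over these orders, the probability of occurrence is at most
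$$\rho^2(2\rho)^i(2\rho\sigma)^j\times\begin{cases}1,&v\text{ red},\\(\rho n)^{r-2},&v\text{ blue}.\end{cases}\tag{10}$$

*Step 3: counting certificates.* On $L^2(N\mu_N)$, with norm $\|\cdot\|$, define the symmetric operator
$$Qf(w)=N\int q(w,w')f(w')\,\mu_N(dw').$$
For $\phi(w)=w^\alpha$, (1) gives
$$Q\phi(w)\le CN\int_0^\infty\min\{1,wu/N\}\,u^{-\alpha-1}du\le CN^{1-\alpha}\phi(w).$$
By Schur's test, $D:=1+\|\rho Q\|\le C(1+d)$.

Put $h=\mathbf 1_{\{w\ge W\}}$ and $g=\mathbf 1_{\{w<W\}}\,\rho p\,Q\mathbf 1$. Since $g(w)\le Cw/W$ and $\tau<2$, there is a constant $C_1$ with
$$\|g\|,\ \|h\|\le C_1\sqrt k.$$

Consider coloured paths in $G$ whose last vertex is their only source, in which that source has its prescribed colour and every red non-source is followed by a blue vertex. The *value* of such a path has a factor $2\rho$ for each red non-source and $2\rho\sigma$ for each blue non-source.

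Let $f_R(w)$ be the expected total value of these paths starting at an added red vertex of weight $w$. Let $f_B(w)$ be the same for an added blue non-source, with $f_B(w)=0$ for $w\ge W$. Splitting off the first vertex gives
$$f_R\le h+2(g+\rho Qf_B),\qquad f_B\le2\sigma(g+\rho Qf_B+\rho Qf_R).$$
These inequalities also hold with paths of at most $m+1$ vertices on the left and at most $m$ vertices on the right.

Put $C_2=3C_1+2$. We claim that
$$\|f_R\|\le C_2\sqrt k,\qquad \|f_B\|\le\sqrt k/D.\tag{11}$$
If (11) holds for paths of at most $m$ vertices, the two right sides have norms at most $C_2\sqrt k$ and $4C_2\sigma D\sqrt k$. For small $c$, our hypothesis gives $4C_2\sigma D^2\le1$. So (11) follows by induction from $m=0$ and monotone convergence.

The two paths of a certificate, together with $v$, form a tree. The expected sum of (10) therefore factorises over the two paths, and
$$\mathbb EX_R\le\|h\|^2+\|g+\rho Qf_B\|^2\le Ck,$$
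$$\mathbb EX_B\le(\rho n)^{r-2}\,\|g+\rho Qf_B+\rho Qf_R\|^2\le C(\rho n)^{r-2}D^2k\le\frac{Ck}{\rho n}.$$
Since $\rho n\le1$, the proposition follows from (9) and Markov's inequality. ∎

**Proof of Theorem 2(a).** By passing to subsequences, assume that $k_c$ is bounded or tends to infinity.

In the first case $k\to0$. The expected number of vertices with two seed neighbours in $G_\rho$ is at most $CN\int\min\{1,w/W\}^2\mu(dw)\le Ck$. So $Y=0$ whp.

In the second case $(\rho k_c)^{r-1}d^2=1$. Apply Proposition 8 with $n=\lfloor c'k_c\rfloor$ for a small constant $c'$. ∎

**Proof of Theorem 2(c).** If $M=O(k)$, use Lemma 7.

Suppose $d=O(1)$, and let constants depend on this bound. Then $M=O(1/\rho)$, and Proposition 8 applies with $n=\lfloor c'/\rho\rfloor$. Fix $L>1$. If $L\rho k\le1$, taking $t=L\rho k$ gives $\mathbb P(Y\ge Lk)\le C/L$. Otherwise Lemma 7 gives $\mathbb EY\le CLk$. In both cases $\mathbb P(Y\ge L^2k)\le C/L$. ∎

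## 6. The exact size: Theorem 2(b)

The hypotheses give
$$w_*\to\infty,\qquad N/w_*^2=\rho M\to\infty,\qquad \rho pw_*=(k/M)^{1/\tau}\to0.$$
In particular $p\to0$, and $w_0=\eta w_*$ in Lemma 7.

Put $\Psi(t)=\mathbb P(\mathrm{Po}(t)\ge r)$. By (3),
$$\Phi(z):=\beta\int_0^\infty y\,\Psi(zy)\,\mu(dy)=z_*^{2-\tau}z^{\tau-1},\qquad\int_0^\infty\Psi(z_*y)\,\mu(dy)=\kappa.\tag{12}$$

### 6.1 Lower bound

Use the threshold model. Rescale each vertex to
$$(s,y,t)=(x_v/w_*^2,\ w_v/w_*,\ \rho T_v),$$
and give it mass $\rho$. We have $w_*^{2-\tau}=1/\rho$, and the distribution function of $\rho T_v$ tends to $\Psi$. Hence the mass of any fixed bounded rectangle, with $y$ bounded away from 0, converges in probability to its measure under $ds\,\mu(dy)\,d\Psi(t)$. A vertex is infected once its infected neighbours have mass at least its coordinate $t$.

Consider regions
$$S=\{(y,t):\ y_1\le y\le y_2,\ 0\le t\le f(y)\},$$
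with $0<y_1<y_2<\infty$ and $f$ positive and continuous. Call $S$ *attained* if, for every fixed $L$, whp all vertices with $|s|\le L$ and $(y,t)\in S$ are infected. Call a number $z>0$ *attained* if every such region with $f(y)=zy$ is attained.

If $S$ is attained, then so is every positive
$$z<z(S):=\beta\int_{y_1}^{y_2}y\,\Psi(f(y))\,\mu(dy).\tag{13}$$
Indeed, by (2), a vertex at $(s,y)$ is adjacent to those at $(s',y')$ with $|s-s'|\le(\beta+o(1))yy'/2$. Its neighbours in $\mathbb R\times S$ therefore have mass converging in probability to $z(S)y$. This convergence is uniform for $(s,y)$ in a compact subset of $\mathbb R\times(0,\infty)$, by approximation from inside and outside using a fixed finite grid of rectangles. All these neighbours lie in a bounded range of $s'$, so whp they are all infected. This proves (13).

To start, choose a constant $B$ with $c_1B^{2-\tau}\ge2r$, and the level $j$ with $a_j\in[Bw_*,2Bw_*)$. Then $m_j\ge T_0\to\infty$. The region $|s|\le L$, $2B\le y\le3B$ is covered by boundedly many boxes of levels $j$ and $j-1$. By (5), whp they are all anchored. Lemmas 4 and 5 show that $[2B,3B]\times[0,2r]$ is attained.

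By (13), some $z>0$ is attained. Moreover, if $z$ is attained, so is every positive number below $\Phi(z)$. Since $\Phi$ is continuous and $\Phi(z)>z$ on $(0,z_*)$, every $z\in(0,z_*)$ is attained.

Fix $\delta>0$. By (12) and $p\to0$, any given arc of length $w_*^2$ whp contains at least $(\kappa-\delta)/\rho$ infected non-seeds. By rotation invariance and Markov's inequality, whp this holds for all but a fraction $o(1)$ of $\lfloor N/w_*^2\rfloor$ disjoint arcs. Hence
$$Y\ge(\kappa-2\delta)M\quad\text{whp}.\tag{14}$$

### 6.2 Upper bound

Return to $G_\rho$. Fix $y>0$ and add a non-seed $v$ of weight $yw_*$. We show that
$$\limsup_{N\to\infty}\mathbb P(v\in A_f)\le\Psi(z_*y).\tag{15}$$

Fix $B>\max\{1,y\}$ and a large integer $n$, and put $\varepsilon=e^{-n^2}<\eta$. Call a vertex *small* if its weight is below $\varepsilon w_*$, and *large* if its weight is at least $Bw_*$.

*Excluding seeds and small vertices.* A *chain* is a sequence $v=v_0,\dots,v_j$, with $1\le j\le n$, in which each vertex is a parent of the preceding one and $v_0,\dots,v_{j-1}$ are not large. Let $\mathcal B$ be the event that some chain ends at a seed or a small vertex.

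If a chain ends at a small non-seed, extend it through parents to the first terminal vertex. Infection times decrease along it, so the result is a self-avoiding path.

We count these paths using (8). Each of $v_1,\dots,v_{j-1}$ contributes a factor at most $CB^{2-\tau}$. The extension is bounded by Lemma 7. Therefore
$$\mathbb P(\mathcal B)\le C\rho yw_*\sum_{j=1}^n(CB^{2-\tau})^{j-1}\Big(p+\int_0^{\varepsilon w_*}\frac{w^2}{w_0}\,\mu(dw)\Big)\le o(1)+y\,(CB^{2-\tau})^n\varepsilon^{2-\tau}.\tag{16}$$
The last term tends to 0 as $n\to\infty$.

*Comparison with a branching process.* Explore the non-small vertices of $G_\rho$ breadth-first from $v$ to depth $n$, without expanding large vertices. At every stage the undiscovered vertices form a thinned Poisson process. So the tree of weights embeds in the branching process in which weight $w$ has Poisson offspring with intensity $\rho Nq(w,w')\mu_N(dw')$ on $w'\ge\varepsilon w_*$.

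Rescale weights by $w_*$. By (1) and (2), the offspring intensity of type $u$ converges in total variation to the finite measure $\beta uu'\mu(du')$ on $[\varepsilon,\infty)$, uniformly for $u\le B$.

In particular, the size of the explored tree is bounded in probability. Each further pair of its vertices is an edge of $G_\rho$ with conditional probability at most $\rho\to0$. So whp the tree is an induced subgraph of $G_\rho$.

Call every tree vertex *0-good*. Call it *$(i+1)$-good* if it is large or has at least $r$ offspring that are $i$-good. Suppose the tree is induced, $\mathcal B$ fails and $v$ is infected. Then the parents of $v$ are among its offspring. The same holds for each non-large vertex of depth less than $n$ on a chain, because its predecessor on the chain was infected after it. Hence $v$ is $n$-good. Enlarging the tree preserves this property.

In the limiting branching process, a vertex of type $u$ has $\mathrm{Po}(z_iu)$ offspring that are $i$-good, where
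$$z_0=\xi\varepsilon^{1-\tau},\qquad z_{i+1}\le F_B(z_i),\qquad F_B(z):=\Phi(z)+\xi B^{1-\tau}.$$
The root is $n$-good with probability $\Psi(z_{n-1}y)$.

The map $F_B$ is increasing, concave and sublinear, with $F_B(0)>0$. So it has a unique fixed point $\zeta_B$, to which all its orbits converge, and $\zeta_B\to z_*$ as $B\to\infty$.

For large $z$ we have $F_B(z)\le z^{\alpha}$, since $\tau-1<\alpha$. As $\log z_0=O(n^2)$, the sequence $z_i$ falls below a constant independent of $n$ within $O(\log n)$ steps. Hence $\limsup_{n\to\infty}z_{n-1}\le\zeta_B$. Using (16) and letting $N$, then $n$, then $B$ tend to infinity proves (15).

### 6.3 Conclusion

Lemma 7 bounds the probability in (15) by the $\mu$-integrable function $C\min\{1,y^2\}$. The Mecke formula, the reverse Fatou lemma and (12) give
$$\limsup_{N\to\infty}\mathbb EY/M\le\kappa.$$
By (14), $\mathbb E(\kappa-Y/M)_+\to0$. Together these imply $\mathbb E|Y/M-\kappa|\to0$, which proves Theorem 2(b). ∎

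**Proof of Corollary 3.** Let $\rho_i\to0$ and take $p=N^{-1/(2\tau)}$. By Theorem 1, there are increasing integers $N_i\ge e^{1/\rho_i}$ such that, for $\rho=\rho_i$ and all $N\ge N_i$,
$$\mathbb P\Big(\Big|\frac{Y}{N\theta(0,\rho_i)}-1\Big|>\frac1i\Big)\le\frac1i.$$
Set $\rho(N)=\rho_i$ for $N_i\le N<N_{i+1}$. Then $\rho(N)\ge1/\log N$, so Theorem 2(b) applies. Comparing the two asymptotics gives $\theta(0,\rho_i)/\rho_i^{\alpha/(1-\alpha)}\to\kappa$. ∎
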